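\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\check Q}
\newcommand{\rh}{\check\rho}
\newcommand{\wa}{\widetilde W}
\newcommand{\ac}{A_{\circ}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}[1]{\operatorname{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Rational parking functions of classical type and a zeta map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the zeta map of Sulzgruber and Thiel from the parameter $h+1$ to
every positive integer $p$ coprime to the Coxeter number $h$. In types $A$,
$B$, $C$, $D$ and $G_2$ we prove that it is a bijection from the finite torus
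$\Q/p\Q$ to labelled rational Shi tableaux, taking $\op{dinv}'$ to
$\op{area}'$. This settles Sulzgruber's conjecture on rational Shi tableaux
for all classical root systems. We invert the map explicitly, one row of the
tableau at a time.
\end{abstract}

\section{Introduction and Motivation}\label{sec:intro}

The Hilbert series of the diagonal harmonics of the symmetric group is the
generating function of parking functions by the statistics $\op{dinv}'$ and
$\op{area}$ \citep{CM}. The zeta map of \citet{HL} rewrites it as a sum over
diagonally labelled Dyck paths, and turns $\op{dinv}'$ into the simpler
statistic $\op{area}'$. \citet{ST15} constructed such a bijection in type $C$,
from the finite torus $\Q/(h+1)\Q$ to the regions of the Shi arrangement, and
later treated types $B$ and $D$ \citep{ST18}. \citet{Thiel} defined a
bijective zeta map on $\Q/(mh+1)\Q$ for every irreducible crystallographic
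root system.

\smallskip
The natural range of the theory is larger. It consists of the tori $\Q/p\Q$
for all $p$ coprime to $h$. At this \emph{rational} level the Shi regions are
replaced by $p$-stable alcoves \citep{GMV,Thiel}, and the difficulty is to
show that an alcove can be recovered from the data that the zeta map retains.
In type $A$ the rational zeta map was inverted by \citet{TW} for Dyck paths
and by \citet{MTW} for parking functions. For an arbitrary root system
\citet{Sul} attached a \emph{rational Shi tableau} to each dominant $p$-stable
alcove. He conjectured that the tableau determines the alcove, and proved this
in type $A$. When $p\equiv\pm1\pmod h$ the conjecture follows from the theory
of minimal and maximal alcoves \citep{Shi,Ath,Som,AT}. Type $C_n$ can be
reduced to type $A_{2n-1}$ by folding. That reduction is unavailable in types
$B$ and $D$, whose tableaux have no entries for the vectors $2e_i$. To our
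knowledge these two families have remained open.

\smallskip
In this paper we treat all classical types by one argument.
Section~\ref{sec:defs} collects what we need about stable alcoves.
Section~\ref{sec:pf} describes the two sides of the bijection and their
statistics. In Section~\ref{sec:zeta} we prove the conjecture in the classical
types for every $p$ (Theorem~\ref{thm:inj}) and deduce our main result
(Theorem~\ref{thm:main}): the rational zeta map is a bijection taking
$\op{dinv}'$ to $\op{area}'$. The statement about the statistics is a direct
count. The substance lies in the inverse map (Theorem~\ref{thm:rows}), which
recovers each row of the address of the alcove as the unique maximiser of a
linear function. Its proof does not use the type $A$ results above.

\smallskip
We do not obtain the whole conjecture. In types $F_4$, $E_6$, $E_7$ and $E_8$
we add the range $p<h/2$ to the known cases $p\equiv\pm1\pmod h$, and leave
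the other values of $p$ open.

\section{Definitions and Preliminaries}\label{sec:defs}

\subsection{Weyl groups}

Let $\Phi$ be an irreducible crystallographic root system of rank $r$ in a
Euclidean space $V$. We write $\Delta$ for the simple roots, $\Phi^+$ for the
positive roots, $\tilde\alpha$ for the highest root, $W$ for the Weyl group,
$\Q$ for the coroot lattice and $\wa=W\ltimes\Q$ for the affine Weyl group.
Standard facts can be found in \citet{Hum}. Define $\rh\in V$ by
$\ip{\rh}{\alpha}=\op{ht}(\alpha)$ for $\alpha\in\Phi$. The Coxeter number is
$h=\op{ht}(\tilde\alpha)+1$. The fractional part of $z\in\R$ is denoted by
$\{z\}$.

The hyperplanes $\ip{x}{\alpha}=j$, where $\alpha\in\Phi$ and $j\in\Z$, cut
$V$ into \emph{alcoves}, which $\wa$ permutes simply transitively. The
fundamental alcove $\ac$ is given by $\ip{x}{\alpha}>0$ for $\alpha\in\Delta$
and $\ip{x}{\tilde\alpha}<1$. Its only point $x$ with
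$h\ip{x}{\alpha}\in\Z$ for all $\alpha\in\Phi$ is $\rh/h$. Hence every alcove
contains exactly one point with this property, which we call its
\emph{centre}. Thus $x$ is a centre if and only if
\[
\ip{x}{\alpha}\in\tfrac1h\Z\setminus\Z\qquad\text{for all }\alpha\in\Phi .
\]
A centre is determined by its \emph{address}, the family of integers
$k_\alpha=\lfloor\ip{x}{\alpha}\rfloor$ for $\alpha\in\Phi^+$. It is
\emph{dominant} if $\ip{x}{\alpha}>0$ for all $\alpha\in\Phi^+$. Every centre
can be written uniquely as $wy$ with $w\in W$ and $y$ a dominant centre.

\subsection{Stable alcoves}

Throughout, $p$ is a positive integer coprime to $h$, and
\[
\nu=p/h .
\]
A centre $x$ is \emph{stable} if every root $\beta$ with
$\ip{x}{\beta}\in\nu+\Z$ satisfies
\begin{equation}\label{eq:stable}
\ip{x}{\beta}<\nu,\qquad\text{or}\qquad
\ip{x}{\beta}=\nu\ \text{ and }\ \beta\in\Phi^+ .
\end{equation}
This is the usual notion of $p$-stability. Indeed, let $x=\omega(\rh/h)$ with
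$\omega\in\wa$. Then $\omega$ maps the affine roots of height $p$ to the
affine roots $\beta+j\delta$ with $\ip{x}{\beta}+j=\nu$. So
\eqref{eq:stable} says that $\omega$ has no inversion of height $p$.

For $\lambda\in\Q\cap p\overline{\ac}$ let $J(\lambda)$ consist of the simple
roots orthogonal to $\lambda$, together with $-\tilde\alpha$ if
$\ip{\lambda}{\tilde\alpha}=p$. The first two parts of the next lemma restate
the known correspondence between stable alcoves and the dilated fundamental
alcove \citep{Som,Thiel}.

\begin{lemma}\label{lem:centres}
\begin{enumerate}
\item[(a)] Every centre can be written uniquely as $x=u(\nu\rh-\lambda)$ with
$u\in W$ and $\lambda\in\Q$. The roots $\beta$ with $\ip{x}{\beta}\in\nu+\Z$
form the set $u(\Delta\cup\{-\tilde\alpha\})$.
\item[(b)] This centre is stable if and only if $\lambda\in p\overline{\ac}$
and $uJ(\lambda)\subseteq\Phi^+$.
\item[(c)] If $y$ is a dominant stable centre, then $\ip{y}{\alpha}\le\nu$ for
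all $\alpha\in\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $p$ is coprime to $h$, the point $\nu\rh$ is a centre. This gives the
unique expression. We have
$\ip{x}{u\alpha}=\nu\op{ht}(\alpha)-\ip{\lambda}{\alpha}$, which lies in
$\nu+\Z$ exactly when $\op{ht}(\alpha)\equiv1\pmod h$. This proves (a). The
value is $\nu-\ip{\lambda}{\alpha}$ for $\alpha\in\Delta$ and
$\nu-(p-\ip{\lambda}{\tilde\alpha})$ for $\alpha=-\tilde\alpha$, which proves
(b).

For (c), note that the roots in (a) span $V$ as a cone. Hence one of them,
say $\beta$, has a positive coefficient at the simple root $\alpha$. Then
$\beta\in\Phi^+$ and $\ip{y}{\alpha}\le\ip{y}{\beta}\le\nu$.
\end{proof}

\subsection{Types A, B, C and D}

To each classical root system we attach a set $\Lambda\subseteq\R^n$ of
\emph{letters}. In type $A_{n-1}$ the space $V$ is the hyperplane of vectors
with coordinate sum zero. Otherwise $V=\R^n$.
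\[
\begin{array}{l|l|l|l}
\text{type}&\Lambda&\ip{\rh}{e_i}&h\\ \hline
A_{n-1}\ (n\ge2)&e_1,\dots,e_n&i-(n+1)/2&n\\
B_n\ (n\ge2)&0,\pm e_1,\dots,\pm e_n&i&2n\\
C_n\ (n\ge2)&\pm e_1,\dots,\pm e_n&i-1/2&2n\\
D_n\ (n\ge4)&\pm e_1,\dots,\pm e_n&i-1&2n-2
\end{array}
\]
We call types $B$ and $D$ \emph{orthogonal}. The roots are the differences
$b-a$ of distinct letters, except that $a=-b$ is excluded in the orthogonal
types. Write $a<b$ if $\ip{\rh}{a}<\ip{\rh}{b}$. This order is total, apart
from the pair $\pm e_1$ in type $D$. A root $b-a$ is positive if and only if
$a<b$. The \emph{row} of a letter $b$ is
\[
R_b=\{a\in\Lambda: b-a\in\Phi^+\}.
\]

Fix a centre $x$. The \emph{residue} of a letter $a$ is the class of
$\ip{x}{a}$ in $\R/\Z$. A \emph{successor} of $a$ is a letter $c$ with
$\ip{x}{c-a}\in\nu+\Z$.

\begin{lemma}\label{lem:letters}
\begin{enumerate}
\item[(a)] The residues of the letters fill a coset of $\frac1h\Z/\Z$. In
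types $A$ and $C$ they are distinct. In the orthogonal types the coset is
$\frac1h\Z/\Z$ itself, and two distinct letters with the same residue are
negatives of each other.
\item[(b)] Every letter has a successor. If $x$ is stable, then every
successor $c$ of $a$ satisfies $\ip{x}{c}\le\ip{x}{a}+\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x=\rh/h$ part (a) is read off from the table. It follows for all centres
because $W$ permutes $\Lambda$ and $\Q\subseteq\Z^n$.

Successors exist by (a). Let $c$ be a successor of $a$. Then $c\ne a$ since
$\nu\notin\Z$. In the orthogonal types also $c\ne-a$, since $h\ip{x}{2a}$ is
even while every element of $p+h\Z$ is odd. Thus $c-a$ is a root and
\eqref{eq:stable} applies.
\end{proof}

\section{Shi tableaux and parking functions}\label{sec:pf}

\subsection{Rational Shi tableaux}

Let $y$ be a dominant stable centre with address $(k_\alpha)$. Following
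\citet{Sul}, its \emph{rational Shi tableau} $T=T(y)$ has the entries
\[
T_\alpha=\#\{j\in\Z: j\ge1,\ 0<\ip{y}{\alpha}-j<\nu\},\qquad\alpha\in\Phi^+ .
\]
It records the inversions of height less than $p$, sorted by the direction of
the corresponding separating hyperplane. Clearly $T_\alpha\le k_\alpha$. With
$z=\ip{y}{\alpha}$ we have
\begin{equation}\label{eq:T}
T_\alpha=
\begin{cases}
\lfloor z\rfloor=k_\alpha&\text{if }z\le\nu,\\
\lfloor z\rfloor-\lfloor z-\nu\rfloor=\nu+\{z-\nu\}-\{z\}&\text{if }z>\nu.
\end{cases}
\end{equation}
In the second case $z-\nu\notin\Z$ by stability. For $p=mh+1$ the formula
gives $T_\alpha=\min(k_\alpha,m)$, so $T$ specifies a dominant region of the
$m$-Shi arrangement. For general $p$ the entry $T_\alpha$ is not a monotone
function of $z$. See Figure~\ref{fig:example}.

\begin{figure}[t]
\[
\begin{array}{c|cccc}
&\bar4&\bar3&\bar2&\bar1\\ \hline
4&25\\
3&22&19\\
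2&20&17&15\\
1&15&12&10&5\\
\bar1&10&7&5\\
\bar2&5&2\\
\bar3&3
\end{array}
\qquad\quad
\begin{array}{c|cccc}
&\bar4&\bar3&\bar2&\bar1\\ \hline
4&3\\
3&2&2\\
2&2&2&1\\
1&1&1&1&0\\
\bar1&1&0&0\\
\bar2&0&0\\
\bar3&0
\end{array}
\qquad\quad
\begin{array}{c|cccc}
&\bar4&\bar3&\bar2&\bar1\\ \hline
4&1\\
3&0&1\\
2&1&1&0\\
1&0&1&1&0\\
\bar1&1&0&0\\
\bar2&0&0\\
\bar3&0
\end{array}
\]
\caption{Type $C_4$ with $p=5$ and $y=\frac1{16}(5,15,19,25)$: the numbers
$8\ip{y}{\alpha}$ (left), the address (middle) and the tableau (right). The
cell in row $b$ and column $a$ belongs to the root $\alpha=b-a$, where $i$ and
$\bar\imath$ stand for $e_i$ and $-e_i$. Each root is shown once.}
\label{fig:example}
\end{figure}

\subsection{Labelled tableaux and the area$'$ statistic}

The \emph{valleys} and the \emph{boxes} of a dominant stable centre $y$ are
the elements of
\[
\op{Val}(y)=\{\alpha\in\Phi^+:\ip{y}{\alpha}=\nu\}
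\quad\text{and}\quad
\op{Box}(y)=\{\alpha\in\Phi^+:\ip{y}{\alpha}<\nu\}.
\]
A \emph{labelled Shi tableau} is a pair $(T(y),w)$, where $y$ is a dominant
stable centre and $w\in W$ satisfies $w\op{Val}(y)\subseteq\Phi^+$. Whenever
the tableau $T$ determines $y$, we set
\[
\op{area}(T)=\frac{r(p-1)}2-\sum_{\alpha\in\Phi^+}T_\alpha,
\qquad
\op{area}'(T,w)=\op{area}(T)-\#\{\alpha\in\op{Box}(y):w\alpha\notin\Phi^+\}.
\]
In type $C_n$ with $p=2n+1$, a ballot path separates the zeros of $T$ from the
ones. Then $\op{Val}(y)$ is the antichain of this path and $\op{Box}(y)$ is
the set of boxes below it. So we recover the diagonally labelled ballot paths
of \citet{ST15} with their statistic $\op{area}'$.

In Figure~\ref{fig:example} the valleys are $2e_1$, $e_2-e_1$ and $e_4-e_2$,
the boxes are $e_3-e_2$ and $e_4-e_3$, and $\op{area}(T)=8-7=1$.

\subsection{Parking functions}

A \emph{rational parking function} is an element of $\Q/p\Q$. We use the
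Anderson map of \citet{Thiel}, with the sign convention of \citet{ST18}. In
terms of centres it takes the following form.

\begin{theorem}[\citealp{Thiel}]\label{thm:anderson}
The map $u(\nu\rh-\lambda)\mapsto u\lambda+p\Q$ is a bijection from the set of
stable centres to $\Q/p\Q$.
\end{theorem}

We write $x_f$ for the stable centre that corresponds to $f\in\Q/p\Q$.

In type $C_n$ we have $p=2l+1$, and a parking function is a vector in
$\{-l,\dots,l\}^n$. By Lemma~\ref{lem:centres}(b) it corresponds to a sequence
$0\le\lambda_1\le\dots\le\lambda_n\le l$ and a signed permutation $u$ such
that $u(i)<u(i+1)$ if $\lambda_i=\lambda_{i+1}$, and $u(1)>0$ if
$\lambda_1=0$. This is a \emph{vertically labelled path} from $(0,0)$ to
$(l,n)$, whose $i$-th North step has abscissa $\lambda_i$ and label $u(i)$.
The paths of \citet{ST15} are the case $l=n$.

\subsection{The dinv$'$ statistic}

Let $N(f)$ be the set of pairs $(\beta,j)\in\Phi\times\Z$ such that
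$0<\ip{x_f}{\beta}-j<\nu$ and either $j\ge1$, or $j=0$ and
$\beta\notin\Phi^+$. If $x_f=\omega(\rh/h)$, these pairs correspond to the
inversions of $\omega$ of height less than $p$. As \citet{GMV} do in type $A$,
we define
\[
\op{dinv}'(f)=\frac{r(p-1)}2-\#N(f).
\]
For $p=h+1$ the number $\#N(f)$ counts the Shi hyperplanes that separate $x_f$
from $\ac$. In type $C$ our statistic therefore specialises to the one of
\citet{ST15,ST18}.

\section{The zeta map}\label{sec:zeta}

Given a parking function $f$, write $x_f=wy$ with $y$ dominant. By
\eqref{eq:stable}, the centre $wy$ is stable if and only if $y$ is stable and
$w\op{Val}(y)\subseteq\Phi^+$. Hence
\[
\zeta(f)=(T(y),w)
\]
is a labelled Shi tableau. For $p=mh+1$ this is the zeta map of \citet{Thiel}.
For $p=h+1$ in type $C$ it is therefore the map of \citet{ST15}, by
\citet{ST18}.

For example, take type $C_4$, $p=5$ and $f=(0,-1,0,0)$. Then
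$\lambda=(0,0,0,1)$, $u=[1,3,4,-2]$ and
$\nu\rh-\lambda=\frac1{16}(5,15,25,19)$. Sorting the coordinates gives the
centre $y$ of Figure~\ref{fig:example} and $w=[1,3,-2,4]$. The only box that
$w$ makes negative is $e_3-e_2$, so $\op{area}'(\zeta(f))=0$.

\smallskip
Our first result concerns Sulzgruber's conjecture.

\begin{theorem}\label{thm:inj}
Let $p$ be a positive integer coprime to $h$. Suppose that $\Phi$ has type
$A$, $B$, $C$, $D$ or $G_2$, or that $p<h/2$, or that $p\equiv\pm1\pmod h$.
Then a dominant stable centre is determined by its rational Shi tableau.
\end{theorem}

We prove it in Sections~\ref{sec:rows}--\ref{sec:other}. It yields our main
result.

\begin{theorem}\label{thm:main}
Under the hypotheses of Theorem~\ref{thm:inj}, and in particular for every
classical root system and every $p$ coprime to $h$, the map $\zeta$ is a
bijection from $\Q/p\Q$ to the set of labelled Shi tableaux, and
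$\op{dinv}'(f)=\op{area}'(\zeta(f))$. Consequently there are exactly $p^r$
labelled Shi tableaux.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:anderson} and the observation preceding the definition of
$\zeta$, the map $f\mapsto(y,w)$ is a bijection onto the pairs consisting of a
dominant stable centre $y$ and an element $w\in W$ with
$w\op{Val}(y)\subseteq\Phi^+$. By Theorem~\ref{thm:inj} we may replace $y$ by
$T(y)$. So $\zeta$ is a bijection.

If $(\beta,j)\in N(f)$ then $\beta=w\alpha$ with $\alpha\in\Phi^+$. For a fixed
$\alpha$ there are $T_\alpha$ such pairs with $j\ge1$. There is a pair with
$j=0$ exactly when $\alpha\in\op{Box}(y)$ and $w\alpha\notin\Phi^+$. Summing
over $\alpha$ gives $\op{dinv}'(f)=\op{area}'(\zeta(f))$.
\end{proof}

\subsection{The inverse map via rows}\label{sec:rows}

Let $\Phi$ be classical, and let $y$ be a dominant stable centre with address
$(k_\alpha)$ and tableau $T$. In type $A$ there is an inversion procedure of
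\citet{CDH} that uses the zeta images of a Dyck path and of its conjugate. We
proceed differently, and run through the letters in increasing order.

Fix a letter $b$. Call a positive root \emph{known} if it is simple, or if it
equals $b'-a'$ for some letters $a'<b'<b$. An integer vector
$v=(v_a)_{a\in R_b}$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $v_a\ge T_{b-a}$ for all $a\in R_b$,
\item[(A2)] $v_a=k_{b-a}$ whenever $b-a$ is known, and
\item[(A3)] $v_a-v_c\in\{k_{c-a},\,k_{c-a}+1\}$ whenever $a,c\in R_b$ and
$c-a\in\Phi^+$.
\end{enumerate}
These conditions involve only $T$ and the address entries of known roots.

\begin{theorem}\label{thm:rows}
The vector $(k_{b-a})_{a\in R_b}$ is admissible, and it is the unique
admissible vector that maximises
\[
S(v)=\sum_{a\in R_b}v_a\,(T_{b-a}-\nu).
\]
\end{theorem}

For a simple root $\alpha$ we have $k_\alpha=T_\alpha$ by
Lemma~\ref{lem:centres}(c) and \eqref{eq:T}. By induction on $b$,
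Theorem~\ref{thm:rows} therefore computes the whole address from $T$. This
gives Theorem~\ref{thm:inj} in the classical types.

Consider the row of $b=e_2$ in Figure~\ref{fig:example}. The roots $e_2-e_1$
and $e_2+e_1$ are known, so $v_1=0$ and $v_{\bar1}=1$. For
$(v_{\bar4},v_{\bar3},v_{\bar2})$ the admissible choices are $(2,1,1)$,
$(2,2,1)$ and $(2,2,2)$. The corresponding coefficients of $8S$ are
$(3,3,-5)$, so the three choices contribute $4$, $7$ and $2$. The maximum
selects $(2,2,1)$, which is neither the smallest nor the largest choice. For
$p=mh+1$, by contrast, all coefficients of $S$ are negative, in accordance
with the fact that stable alcoves are then minimal in their Shi regions.

\subsection{A rotation inequality}\label{sec:rotation}

Picture the letters of $R_b$ on the circle $\R/\Z$, placed at their residues.
Changing the address in the row of $b$ amounts to moving $b$ past an arc of
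these letters. The next lemma compares such an arc with its rotation by $\nu$.
In the orthogonal types the rotation may hit the letter $-b$, which is missing
from the row. This is compensated by a letter halfway between $b$ and $-b$.

\begin{lemma}\label{lem:rotation}
Let $y$ be a dominant stable centre, $b\in\Lambda$ and $s\in\{1,-1\}$. For
$a\in\Lambda$ put $\varphi(a)=\{s\ip{y}{b-a}\}$. Let $I\subseteq R_b$ be a
nonempty set with the following properties.
\begin{enumerate}
\item[(i)] If $a\in I$, $c\in R_b$ and $\varphi(c)<\varphi(a)$, then $c\in I$.
\item[(ii)] In the orthogonal types, no $a\in I$ satisfies $-a<b$.
\item[(iii)] If $s=1$, then $\ip{y}{b-a}>\nu$ for all $a\in I$.
\end{enumerate}
Then $s\sum_{a\in I}(T_{b-a}-\nu)>0$.
\end{lemma}

\begin{proof}
Let $I_1=\{a\in I:\ip{y}{b-a}>\nu\}$ and $I_0=I\setminus I_1$. For $a\in I_1$
choose a successor $a^+$, and put $z=\ip{y}{b-a}$. Neither $z$ nor $z-\nu$ is
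an integer. Hence $\varphi(a^+)=\{s(z-\nu)\}$ is nonzero, and for either sign
$s$ formula \eqref{eq:T} gives
\[
s(T_{b-a}-\nu)=\varphi(a^+)-\varphi(a).
\]
If $a\in I_0$ then $s=-1$ by (iii). With $z=\ip{y}{b-a}\le\nu$ we get
\[
s(T_{b-a}-\nu)=\nu-\lfloor z\rfloor\ge\{z\}=1-\varphi(a).
\]

By Lemma~\ref{lem:letters}(a) and (ii), the letters of $I$ have distinct
residues. So the subsets $X=\varphi(I)$ and $Y=\{\varphi(a^+):a\in I_1\}$ of
$(0,1)\cap\frac1h\Z$ have $\#I$ and $\#I_1$ elements respectively. Summing
over $I$ and cancelling $X\cap Y$, we obtain
\begin{equation}\label{eq:terms}
s\sum_{a\in I}(T_{b-a}-\nu)\ \ge\
\sum_{a\in I_0}1+\sum_{\eta\in Y\setminus X}\eta-\sum_{\xi\in X\setminus Y}\xi .
\end{equation}
The right hand side has $\#I-\#(X\cap Y)$ positive terms and equally many
negative terms. This number is not zero. Otherwise $I=I_1$ and $X=Y$, so that
$X$ is invariant under rotation by $\nu$. As $\nu$ generates $\frac1h\Z/\Z$,
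this would force $0\in X$. It now suffices to match each positive term with a
strictly smaller element of $X\setminus Y$, using each element once.

Let $c$ be any successor of a letter $a\in I_1$. By
Lemma~\ref{lem:letters}(b),
\begin{equation}\label{eq:below}
\ip{y}{c}\le\ip{y}{a}+\nu<\ip{y}{b}.
\end{equation}
Since $y$ is dominant, either $c\in R_b$, or the type is orthogonal and
$c=-b$. If $c\in R_b$ and $\varphi(c)\notin X$, then $\varphi(c)>\max X$ by
(i). Also $1>\max X$. Hence every positive term in \eqref{eq:terms} exceeds
$\max X$, and any matching will do, unless we are in the following situation:
the type is orthogonal, $-b$ is a successor of a letter in $I_1$, and
$\eta=\varphi(-b)$ is an element of $Y\setminus X$ with $\eta<\max X$.

In this situation $\eta$ is the only positive term that does not exceed
$\max X$. We claim that $\eta/2\in X\setminus Y$. Since
$s\eta\equiv2\ip{y}{b}\pmod 1$, the number $\ip{y}{b}-s\eta/2$ lies in
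$\frac12\Z$. As $h$ is even, its class is the residue of a letter $c$ by
Lemma~\ref{lem:letters}(a), and then it is also the residue of $-c$. Thus
\[
\varphi(c)=\varphi(-c)=\eta/2 .
\]
In particular $c\ne\pm b$, because $\varphi(b)=0$ and $\varphi(-b)=\eta>0$.
Choose the sign of $c$ so that $\ip{y}{c}\le0$. Applying \eqref{eq:below} to
the successor $-b$ shows that $\ip{y}{b}>0$. Hence $c\in R_b$, and (i) gives
$c\in I$. So $\eta/2\in X$. If $\eta/2$ belonged to $Y$, then $-c$ would be a
successor of a letter in $I_1$. Since $-c\neq-b$, we would get $-c\in R_b$
from \eqref{eq:below}, contrary to (ii). This proves the claim. We match
$\eta$ with $\eta/2$ and the other terms arbitrarily.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rows}]
The vector $k=(k_{b-a})_{a\in R_b}$ clearly satisfies (A1) and (A2). It
satisfies (A3) because $b-a=(b-c)+(c-a)$. Let $v\ne k$ be admissible and put
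$d_a=k_{b-a}-v_a$. For $s\in\{1,-1\}$ and $j\ge1$ let
$I_{s,j}=\{a\in R_b:sd_a\ge j\}$. Then
\[
S(k)-S(v)=\sum_{s=\pm1}\ \sum_{j\ge1}\ s\sum_{a\in I_{s,j}}(T_{b-a}-\nu),
\]
and at least one of the sets $I_{s,j}$ is nonempty. So it is enough to verify
the hypotheses of Lemma~\ref{lem:rotation} for each nonempty $I=I_{s,j}$. Let
$a\in I$.

If the type is orthogonal and $-a<b$, then $b-a=(-a)-(-b)$ is known. So
$d_a=0$ by (A2), a contradiction. This proves (ii).

If $s=1$, then $T_{b-a}\le v_a<k_{b-a}$ by (A1). Hence $\ip{y}{b-a}>\nu$ by
\eqref{eq:T}. This proves (iii).

Finally let $c\in R_b$ with $\varphi(c)<\varphi(a)$. Then $c\ne a$, and in the
orthogonal types $c\ne-a$ by (ii). So $c-a$ is a root. Whether it is positive
or negative, (A3) gives $|\ip{y}{c-a}-v_a+v_c|<1$. On the other hand
$\ip{y}{b-a}-v_a=d_a+\{\ip{y}{b-a}\}$, and likewise for $c$. Subtracting these
two identities and multiplying by $s$, we find
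\[
sd_a-sd_c+\varphi(a)-\varphi(c)=s\big(\ip{y}{c-a}-v_a+v_c\big)<1 .
\]
Therefore $sd_a-sd_c<1$, that is, $sd_c\ge sd_a\ge j$. This proves (i).
\end{proof}

\subsection{Other root systems}\label{sec:other}

Now let $\Phi$ be arbitrary, and let $y$ be a dominant stable centre with
address $(k_\alpha)$ and tableau $T$. As before $k_\alpha=T_\alpha$ for
$\alpha\in\Delta$. Each of the next two propositions determines the remaining
entries by induction on the height.

\begin{proposition}\label{prop:small}
Let $p<h/2$. If $\alpha,\beta\in\Phi^+$ and $\alpha-\beta\in\Delta$, then
$k_\alpha=k_\beta+1$ when $(T_\alpha,T_\beta)=(1,0)$, and $k_\alpha=k_\beta$
otherwise.
\end{proposition}

\begin{proof}
Put $z=\ip{y}{\alpha}$ and $z'=\ip{y}{\beta}$. By Lemma~\ref{lem:centres}(c)
we have $0<z-z'\le\nu<\frac12$, so $k_\alpha-k_\beta\in\{0,1\}$. Suppose that
an integer $j$ lies between $z'$ and $z$. Then $j\ge1$ and $z-j<\nu$, so
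$T_\alpha=1$. Moreover $\{z'\}>1-\nu>\nu$, so $T_\beta=0$. If no integer lies
between $z'$ and $z$, then every integer counted by $T_\alpha$ is also counted
by $T_\beta$.
\end{proof}

The second proposition is essentially contained in the work on minimal and
maximal alcoves cited in the introduction. We include a proof in our notation.

\begin{proposition}\label{prop:fuss}
Let $p=mh+s$ with $s\in\{1,-1\}$. If $T_\alpha<m$, then $k_\alpha=T_\alpha$.
Otherwise
\[
k_\alpha=
\begin{cases}
\max\big(\{m\}\cup\{k_\beta+k_\gamma\}\big)&\text{if }s=1,\\
\min\{k_\beta+k_\gamma+1\}&\text{if }s=-1,
\end{cases}
\]
where $\beta$ and $\gamma$ range over the positive roots with
$\beta+\gamma=\alpha$.
\end{proposition}

\begin{proof}
For $\alpha\in\Phi$ put $g(\alpha)=h\{s\ip{y}{\alpha}\}\in\{1,\dots,h-1\}$.
Call a decomposition $\alpha=\beta+\gamma$ into two roots \emph{tight} if
$g(\alpha)=g(\beta)+g(\gamma)$. We show by induction on $g(\alpha)$ that every
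root $\alpha$ with $\ip{y}{\alpha}>\nu$ has a tight decomposition into
positive roots.

By stability $g(\alpha)\ge2$. Write $y=u(\nu\rh-\lambda)$, so that
$g(\alpha)\equiv\op{ht}(u^{-1}\alpha)\pmod h$. The root $u^{-1}\alpha$ does
not lie in $\Delta\cup\{-\tilde\alpha\}$, so subtracting a suitable simple
root from it leaves a root. This gives a tight decomposition
$\alpha=\beta+\gamma$ with $g(\beta)=1$. Here $\gamma$ is positive because
$\ip{y}{\beta}\le\nu$.

Among all tight decompositions $\alpha=\beta+\gamma$ with $\gamma$ positive,
choose one with $g(\gamma)$ minimal. Suppose that $\beta$ is negative. Then
$\ip{y}{\gamma}>\nu$, so by induction $\gamma$ has a tight decomposition
$\gamma_1+\gamma_2$ into positive roots. We have $\beta+\gamma_i\ne0$ since
$g(\beta)+g(\gamma_i)<h$. By the Jacobi identity in the Lie algebra of $\Phi$,
one of these two sums is a root, say $\beta+\gamma_1$. Then
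$\alpha=(\beta+\gamma_1)+\gamma_2$ is tight, contrary to minimality. So
$\beta$ is positive and the induction is complete.

Every decomposition into positive roots satisfies
$k_\beta+k_\gamma\le k_\alpha\le k_\beta+k_\gamma+1$. A tight one attains the
lower bound if $s=1$ and the upper bound if $s=-1$. If $\ip{y}{\alpha}>\nu$,
then $T_\alpha=m$ by \eqref{eq:T}, and the formula follows. If
$\ip{y}{\alpha}\le\nu$, then $T_\alpha=k_\alpha\le m$. The value $m$ occurs
only for $s=1$, and then the formula holds as well.
\end{proof}

In type $G_2$ we have $h=6$, so every $p$ is congruent to $\pm1$ modulo $h$.
Together with Theorem~\ref{thm:rows}, the two propositions therefore complete
the proof of Theorem~\ref{thm:inj}. Proposition~\ref{prop:small} contributes
the cases $p=5$ in types $F_4$ and $E_6$, $p=5,7$ in type $E_7$, and
$p=7,11,13$ in type $E_8$. The cases not settled here are those in these four
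types with $p>h/2$ and $p\not\equiv\pm1\pmod h$.

\end{document}
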